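\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Conditional limit laws and joint convergence\\ for random vectors with an extreme component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional extreme value model describes a random vector $\bX$ when an accompanying variable $Y$ is large. Its structure theory, due to Heffernan and Resnick [\textit{Ann. Appl. Probab.} \textbf{17} (2007) 537--571], assumes that the normalized pair converges jointly. It concludes that the norming varies regularly and that norming by functions of $Y$ gives a product limit. We assume only that the law of $\bX$ given $Y>t$ converges in type. In every dimension, and for every closed group of affine normings, we determine all possible norming functions and all joint limits along subsequences. We identify exactly the conditional limit laws that force joint convergence; the normal law is not among them. We then show that joint convergence follows as soon as there is also a nondegenerate limit under some asymptotically continuous random norming. No regular variation is assumed, and no relation between the two normings. This holds for scalar, componentwise and triangular normings. It fails without asymptotic continuity, and it fails for every larger connected group.
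\end{abstract}

\section{Introduction}\label{sec:intro}

Many questions about multivariate risk concern the behavior of several variables when another one, singled out in advance, is extreme. Heffernan and Tawn \cite{HT} proposed to answer them with a limit law for the conditional distribution of the remaining variables, centered and scaled by functions of the large one. Their proposal covers asymptotic independence as well as asymptotic dependence.

Heffernan and Resnick \cite{HR} supplied the limit theory. They assume that a normalized pair $(X,Y)$ converges jointly on the region where $Y$ is large, an assumption now called the \textit{conditional extreme value model}. They deduce that the norming functions are of extended regular variation and describe the limit measures. They also show that the limit factorizes when $X$ is normed by functions of $Y$ in place of functions of the threshold. Their converse statements presuppose regular variation of the norming.

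Das and Resnick \cite{DR} related the model to classical multivariate extreme value theory. Drees and Jan{\ss}en \cite{DJ} corrected several of these relations and explained why the limit should put no mass at $\pm\infty$. Resnick and Zeber \cite[Theorem 4.1]{RZ} proved that if the normalized law of $X$ given $Y=t$ converges, then the model holds with the same norming if and only if that norming is of extended regular variation. Random vectors are treated by Kulik and Soulier \cite{KS}, who obtain the factorization under componentwise scaling, and by Balkema and Embrechts \cite{BE}, who allow matrices.

In these results, regular variation of the norming is either assumed or derived from joint convergence. The name of the model suggests a simpler hypothesis, namely that the law of $X$ given $Y>t$ converges in type. The introduction of \cite{HR} announces that this is equivalent to joint convergence (relations (5) and (6) there), but only the passage from joint to conditional convergence is proved. Papastathopoulos \cite{P} remarks, citing \cite{RZ}, that extended regular variation is necessary and sufficient for the same functions to give conditional limits under both deterministic and random norming. The necessity proof in \cite{RZ}, however, starts from joint convergence. The distinction matters, because the announced equivalence turns out to be false, even when the limit is normal.

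This paper develops the theory from the conditional hypothesis alone. It also finds what must be added to that hypothesis to recover the full model.

\subsection{Content of the paper}\label{subsec:content}

Let $\bX$ be a random vector in $\R^d$ and let $Y>0$ satisfy
\begin{equation}\label{eq:Y}
tP[Y>t]\to1\qquad(t\to\infty).
\end{equation}
Any $Y$ in a domain of attraction can be brought to this form by a monotone transformation \cite[Section 2.1]{HR}. A \textit{norming} is a measurable function $g$ from $(0,\infty)$ to the invertible affine maps of $\R^d$. It is \textit{triangular} if it takes values in the group $\cT$ of maps $x\mapsto Ax+b$ with $A$ lower triangular with positive diagonal. Componentwise normings are triangular. For $d=1$ the triangular normings are exactly those of \cite{HR}, namely $g(t)x=\alpha(t)x+\beta(t)$ with $\alpha(t)>0$.

A law on $\R^d$ is \textit{full} if it is not concentrated on a hyperplane; for $d=1$ this means nondegenerate. We compare three limit relations as $t\to\infty$. The first is \textit{conditional convergence},
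\begin{equation}\tag{C}\label{C}
P[g(t)^{-1}\bX\in\cdot\mid Y>t]\Rightarrow H,
\end{equation}
where $H$ is a full probability law on $\R^d$. The second is \textit{joint convergence},
\begin{equation}\tag{J}\label{J}
tP[(g(t)^{-1}\bX,Y/t)\in\cdot\,]\to\mu,
\end{equation}
weakly on $\R^d\times(y,\infty)$ for every $y>0$, where $H=\mu(\cdot\times(1,\infty))$ is full. For $d=1$ this is the hypothesis of \cite{HR}, with mass at infinity excluded as in \cite{DJ}. It implies \eqref{C}. The third is convergence under \textit{random norming},
\begin{equation}\tag{R}\label{R}
P[g(Y)^{-1}\bX\in\cdot\mid Y>t]\Rightarrow G,
\end{equation}
where $G$ is a probability law on $\R^d$.

A norming is \textit{regularly varying} with exponent $v$, an affine vector field, if
\[
g(t)^{-1}g(ty)\to y^v\qquad\text{locally uniformly in }y>0.
\]
For $d=1$ and $v(x)=\rho x+c$ this is extended regular variation:
\[
\frac{\alpha(ty)}{\alpha(t)}\to y^\rho,\qquad
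\frac{\beta(ty)-\beta(t)}{\alpha(t)}\to c\,\frac{y^\rho-1}{\rho}.
\]
A much weaker property is \textit{asymptotic continuity}, which asks only that
\[
g(t)^{-1}g(t')\to\id\qquad\text{when }t\to\infty\text{ and }t'/t\to1.
\]

In Section~\ref{sec:basic} we attach to $H$ a compact convex set $\cV$ of affine vector fields. Proposition~\ref{prop:rep} shows that under \eqref{C} the norming has a Karamata representation whose local exponent approaches $\cV$. This replaces Propositions 1 and 2 of \cite{HR}, where the local exponent converges.

Section~\ref{sec:limits} shows that every such norming occurs, and describes all joint limits along subsequences (Proposition~\ref{prop:limits}). It follows that \eqref{C} forces \eqref{J} exactly when $\cV=\{0\}$ (Proposition~\ref{prop:dich}).

Section~\ref{sec:random} treats random norming. Proposition~\ref{prop:general} determines, for every group of normings, the laws $H$ for which \eqref{C} and \eqref{R} together force \eqref{J}. For triangular normings they always do (Proposition~\ref{prop:same}). The main result is Proposition~\ref{prop:main}, in which the two normings are unrelated:
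\begin{quote}
\textit{Suppose \eqref{R} holds with a triangular norming $g$ and a full limit. Then \eqref{J} holds with $g$ if and only if $g$ is asymptotically continuous and \eqref{C} holds with some triangular norming.}
\end{quote}
Regular variation, a hypothesis in the converse parts of Propositions 4 and 5 of \cite{HR} and in the sufficiency part of \cite[Theorem 4.1]{RZ}, thus becomes a conclusion. The examples of Section~\ref{sec:examples} show that the result is sharp, and Section~\ref{sec:discuss} contains closing remarks.

\subsection{Symbol and concept glossary}

Standard facts used in the proofs are stated in the appendices.

\medskip
\noindent\begin{tabular}{@{}l@{\quad}p{0.82\textwidth}@{}}
$hm$ & The image of the measure or distribution $m$ under the affine map $h$.\\
$\la\varphi,m\ra$ & The integral of $\varphi$ against $m$. A test function is an element of $C_c^\infty(\R^d)$.\\
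$\cA$ & A closed subgroup of the group of invertible affine maps. The map $x\mapsto Ax+b$ is identified with the matrix $\bigl(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\bigr)$.\\
$\mathfrak a$ & The Lie algebra of $\cA$. The matrix $\bigl(\begin{smallmatrix}A&b\\0&0\end{smallmatrix}\bigr)$ is identified with the vector field $v(x)=Ax+b$.\\
$e^{uv}$, $y^v$ & The flow of $v$ at time $u$, and at time $\log y$.\\
$\nu_1$ & The measure $y^{-2}\,dy$ on $(0,\infty)$.\\
$E$ & A standard exponential variable, independent of all others present.
\end{tabular}

\section{Basic results}\label{sec:basic}

We work on a logarithmic scale, and write $S=\log Y$ and $g_s=g(e^s)$. Then \eqref{eq:Y} says that $e^sP[S>s]\to1$. Fix a full law $H$ and a closed group $\cA$. Normings take values in $\cA$ unless we say otherwise.

\subsection{Residual laws attached to $H$}

The group $K=\{k\in\cA:kH=H\}$ is compact (Section~\ref{app:types}). Choose an inner product on $\mathfrak a$ that is invariant under conjugation by $K$, and let $\fp$ be the orthogonal complement of the Lie algebra of $K$. The group $\cT$ has no nontrivial compact subgroup. So for $\cA\subset\cT$ we have $K=\{\id\}$ and $\fp=\mathfrak a$.

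For an affine vector field $v$ and a distribution $m$, put $D_vm=-\Div(vm)$, so that $\la\varphi,D_vm\ra=\la v\cdot\nabla\varphi,m\ra$. The \textit{velocity} of a locally Lipschitz path $\xi$ of invertible affine maps is $w=\xi^{-1}\xi'$. Wherever $\xi$ is differentiable, the chain rule gives
\begin{equation}\label{eq:chain}
\frac{d}{du}\la\varphi,\xi(u)m\ra=\la\varphi,\xi(u)D_{w(u)}m\ra
\end{equation}
for every test function $\varphi$. Define
\begin{equation}\label{eq:Gv}
G_v=H-D_vH=H+\Div(vH),\qquad \cV=\{v\in\fp:G_v\ge0\}.
\end{equation}
No density is assumed for $H$; the inequality is meant in the sense of distributions.

\begin{Lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] If $G_v\ge0$, then $G_v$ is a probability law. If $\xi$ is locally Lipschitz with velocity $w$, and $G_{w(u)}\geq0$ for almost every $u>a$, then
\begin{equation}\label{eq:mix}
e^{-a}\xi(a)H=\int_a^\infty e^{-u}\xi(u)G_{w(u)}\,du.
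\end{equation}
\item[(b)] A probability law $G$ satisfies $H=\int_0^\infty e^{-u}e^{uv}G\,du$ if and only if $G=G_v$.
\item[(c)] The affine map $v\mapsto G_v$ is injective on $\fp$, and $kG_v=G_{kvk^{-1}}$ for $k\in K$. The set $\cV$ is compact and convex, contains $0$, and is invariant under conjugation by $K$. The laws $G_v$, $v\in\cV$, form a compact subset of a finite-dimensional space of signed measures.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) A nonnegative distribution is a Radon measure. Take a test function $\chi$ that is radially nonincreasing and equals $1$ near $0$, and put $\chi_r(x)=\chi(x/r)$. As $r\to\infty$ we have $\chi_r\uparrow1$, while $v\cdot\nabla\chi_r\to0$ boundedly. Hence $G_v(\R^d)=1$. By \eqref{eq:chain}, the locally Lipschitz function $e^{-u}\la\varphi,\xi(u)H\ra$ has derivative $-e^{-u}\la\varphi,\xi(u)G_{w(u)}\ra$. It tends to $0$ as $u\to\infty$, and \eqref{eq:mix} follows.

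(b) Sufficiency is a special case of \eqref{eq:mix}. Conversely, the identity implies
\[
H-e^{-b}e^{bv}H=\int_0^be^{-u}e^{uv}G\,du\qquad(b>0).
\]
Divide by $b$ and let $b\downarrow0$ to get $G_v=G$.

(c) If $D_wH=0$, then $e^{uw}H=H$ for all $u$ by \eqref{eq:chain}, so $w$ lies in the Lie algebra of $K$. This proves injectivity on $\fp$. Differentiating $ke^{uv}H=e^{ukvk^{-1}}H$ at $u=0$ gives $kG_v=G_{kvk^{-1}}$. Clearly $\cV$ is closed and convex and contains $0$. On the linear span of $\cV$, the map $v\mapsto D_vH$ is a linear injection into the finite signed measures. So the total variation of $D_vH$ is a norm on that span, and it is at most $2$ on $\cV$.
\end{proof}

For $d=1$ and $v(x)=-x$, part (b) is Khintchine's representation of unimodal laws. For $v(x)=\rho x$ with $\rho<0$ it corresponds to the generalized unimodality of Olshen and Savage \cite{OS}.

\subsection{Affine images dominated by $H$}

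Raising the threshold discards part of the conditional law. This leads to the sets
\[
B_u=\{h\in\cA:hH\le e^uH\},\qquad u\ge0,
\]
with $B_0=K$. They play a role similar to that of Urbanik's decomposability semigroups \cite{U} in limit theory for sums. For $u,\varepsilon>0$ let
\[
U(u,\varepsilon)=\{e^{uw}k:\ w\in\fp,\ \dist(w,\cV)<\varepsilon,\ k\in K\}.
\]
By Lemma~\ref{lem:G}(c), this set is invariant under left multiplication by $K$.

\begin{Lemma}\label{lem:B}
\begin{enumerate}
\item[(a)] There is $\delta_0>0$ such that every affine map $h$ with $hH\le e^{\delta_0}H$ is invertible.
\item[(b)] Given $\varepsilon>0$, for all small $u>0$ the set $U(u,\varepsilon)$ is open in $\cA$ and contains $B_u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $h_nH\le e^{u_n}H$ with $u_n\downarrow0$. The laws $h_nH$ are tight, so $(h_n)$ is bounded (Section~\ref{app:types}). Each limit point $h$ satisfies $hH\le H$, hence $hH=H$, and is invertible because $H$ is full. Since limits of singular maps are singular, (a) follows.

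The map $(w,k)\mapsto e^wk$ from $\fp\times K$ to $\cA$ has bijective differential at $(0,\id)$ and commutes with right multiplication by $K$. It is therefore a local diffeomorphism on $N\times K$ for some neighborhood $N$ of $0$. This gives openness for small $u$.

Now let $h_n\in B_{u_n}$ with $u_n\downarrow0$. It suffices to show that $h_n\in U(u_n,\varepsilon)$ along a subsequence. We may assume that $h_n$ converges to a point of $K$. Then $h_n=e^{w_n}k_n$ for large $n$, with $k_n\in K$ and $w_n\to0$ in $\fp$. From $e^{w_n}H\le e^{u_n}H$ we see that $e^{w_n}H-H$ has total variation at most $2(e^{u_n}-1)$. For each test function,
\begin{equation}\label{eq:taylor}
\la\varphi,e^{w_n}H-H\ra=\la\varphi,D_{w_n}H\ra+O(|w_n|^2).
\end{equation}
If $|w_n|/u_n\to\infty$ along a subsequence, division by $|w_n|$ produces a unit vector $w\in\fp$ with $D_wH=0$, contrary to Lemma~\ref{lem:G}(c). So we may assume $w_n/u_n\to w\in\fp$. For $\varphi\ge0$, \eqref{eq:taylor} gives
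\[
0\le u_n^{-1}\la\varphi,e^{u_n}H-e^{w_n}H\ra\to\la\varphi,G_w\ra.
\]
Thus $w\in\cV$, and $h_n\in U(u_n,\varepsilon)$ eventually.
\end{proof}

\subsection{Properties of the norming function}

Call a locally Lipschitz path $\gamma:\R\to\cA$ \textit{admissible} if its velocity has a bounded Borel version $v(\cdot)$ with
\[
\dist(v(s),\cV)\to0\qquad(s\to\infty).
\]
As in the theory of operator regular variation \cite{MS}, a norming is determined only up to symmetries of the limit, and we use this freedom to smooth it.

\begin{Proposition}\label{prop:rep}
Suppose \eqref{C} holds. Then there is an admissible path $\gamma$ such that
\begin{equation}\label{eq:rep}
\dist\bigl(\gamma(s)^{-1}g_s,K\bigr)\to0\qquad(s\to\infty).
\end{equation}
In particular, \eqref{C} also holds with the norming $\gamma(\log t)$ and the same limit.
\end{Proposition}

\begin{proof}
Let $s_n\to\infty$ and $u_n\to u$, with $u_n\in[0,\delta_0]$, and put $h_n=g_{s_n}^{-1}g_{s_n+u_n}$. We claim that
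\begin{equation}\label{eq:claim}
(h_n)\text{ is bounded and all its limit points lie in }B_u.
\end{equation}
Let $H_s$ be the law of $g_s^{-1}\bX$ given $S>s$. Since $\{S>s_n+u_n\}\subset\{S>s_n\}$,
\[
h_nH_{s_n+u_n}\le\frac{P[S>s_n]}{P[S>s_n+u_n]}\,H_{s_n}.
\]
The right side converges weakly to $e^uH$, so the left side is tight and $(h_n)$ is bounded. A limit point $h$ satisfies $hH\le e^uH$. It is invertible by Lemma~\ref{lem:B}(a), and hence lies in $\cA$. This proves \eqref{eq:claim}.

By Lemma~\ref{lem:B}(b), choose $\delta_0\ge\delta_m\downarrow0$ so that $U_m=U(\delta_m,1/m)$ is an open neighborhood of $B_{\delta_m}$ for each $m\geq1$. By \eqref{eq:claim} there are $T_m\uparrow\infty$ such that
\[
g_s^{-1}g_{s+\delta_m}\in U_m\qquad(s\ge T_m).
\]
Build a grid $r_0<r_1<\cdots$ by starting at $r_0=T_1$, taking steps $\delta_1$ until $T_2$ is passed, then steps $\delta_2$ until $T_3$ is passed, and so on. Then $r_{j+1}-r_j=\delta_{m(j)}$, where $m(j)\to\infty$ and $r_j\ge T_{m(j)}$.

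Put $\gamma(s)=g_{r_0}$ for $s\le r_0$. Suppose $\gamma$ is defined up to $r_j$ and $k_j:=\gamma(r_j)^{-1}g_{r_j}\in K$. Then $\gamma(r_j)^{-1}g_{r_{j+1}}\in k_jU_{m(j)}=U_{m(j)}$, so
\[
\gamma(r_j)^{-1}g_{r_{j+1}}=e^{(r_{j+1}-r_j)w_j}k_{j+1},\qquad k_{j+1}\in K,\quad\dist(w_j,\cV)<1/m(j).
\]
Set $\gamma(s)=\gamma(r_j)e^{(s-r_j)w_j}$ for $s\in[r_j,r_{j+1}]$. This continues the induction and defines an admissible path. For $s\in[r_j,r_{j+1}]$,
\[
\gamma(s)^{-1}g_s=e^{-(s-r_j)w_j}\,k_j\,(g_{r_j}^{-1}g_s).
\]
As $s\to\infty$ the first factor tends to $\id$, and the last approaches $K$ by \eqref{eq:claim} with $u=0$. This gives \eqref{eq:rep}. The final assertion follows because $K$ is compact and fixes $H$.
\end{proof}

\begin{Remark}
For $d=1$ and $\cA=\cT$, the proposition says that
\[
\alpha(e^s)\sim\alpha_0(s):=a_0\exp\int_0^s\rho(r)\,dr,\qquad
\beta(e^s)=b_0+\int_0^s\alpha_0(r)c(r)\,dr+o(\alpha_0(s)),
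\]
where the field $x\mapsto\rho(s)x+c(s)$ approaches $\cV$. In every dimension, a triangular norming in \eqref{C} is automatically asymptotically continuous.
\end{Remark}

\section{Characterizing the class of limit measures}\label{sec:limits}

\subsection{Limits along subsequences}

Let $\gamma$ be admissible with velocity $v(\cdot)$. Let $\hat v(s)$ be the point of $\cV$ nearest to $v(s)$, and put
\[
\bar v(s)=\int_0^\infty e^{-u}\hat v(s+u)\,du\in\cV.
\]
Call $s_n\to\infty$ a \textit{$w$-sequence} if $v(s_n+\cdot)\to w(\cdot)$ in the weak$^*$ topology of $L^\infty(\R)$. Every sequence tending to infinity has a subsequence of this kind. Along it, $\hat v(s_n+\cdot)$ has the same limit. Averages of $w$ over intervals therefore lie in $\cV$, so $w(u)\in\cV$ almost everywhere. Moreover,
\begin{equation}\label{eq:xi}
\xi_n(u):=\gamma(s_n)^{-1}\gamma(s_n+u)\to\xi_w(u)\qquad\text{locally uniformly},
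\end{equation}
where $\xi_w$ is the path with velocity $w$ and $\xi_w(0)=\id$. Indeed, $\xi_n(u)=\id+\int_0^u\xi_n(r)v(s_n+r)\,dr$. By Gronwall's inequality the $\xi_n$ are uniformly bounded and uniformly Lipschitz on compact sets. Any locally uniform limit solves the same linear equation with $w$ in place of $v(s_n+\cdot)$, and that solution is unique.

\begin{Proposition}\label{prop:limits}
Let $\gamma$ be admissible and let $(\bX,Y)$ satisfy \eqref{eq:Y}. The following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{C} holds with norming $\gamma(\log t)$ and limit $H$.
\item[(ii)] Along every $w$-sequence,
\[
e^{s_n}P[(\gamma(s_n)^{-1}\bX,S-s_n)\in\cdot\,]\to M_w(dx,du):=\bigl(\xi_w(u)G_{w(u)}\bigr)(dx)\,e^{-u}du.
\]
\item[(iii)] Along every $w$-sequence,
\[
e^{s_n}P[(\gamma(S)^{-1}\bX,S-s_n)\in\cdot\,]\to G_{w(u)}(dx)\,e^{-u}du.
\]
\item[(iv)] For every bounded continuous $\varphi$,
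\[
\mathbb E[\varphi(\gamma(S)^{-1}\bX)\mid S>s]-\la\varphi,G_{\bar v(s)}\ra\to0\qquad(s\to\infty).
\]
\end{enumerate}
For every admissible $\gamma$ there is a pair $(\bX,Y)$ with these properties and with $Y$ standard Pareto.
\end{Proposition}

\begin{proof}
We use the facts in Section~\ref{app:conv}. By \eqref{eq:mix},
\begin{equation}\label{eq:Mw}
M_w(\cdot\times(a,\infty))=e^{-a}\xi_w(a)H\qquad(a\in\R).
\end{equation}
Under (i), write $\gamma(s_n)^{-1}\bX=\xi_n(a)\gamma(s_n+a)^{-1}\bX$ and use \eqref{eq:xi} to get
\[
e^{s_n}P[\gamma(s_n)^{-1}\bX\in\cdot\,,\ S>s_n+a]\Rightarrow e^{-a}\xi_w(a)H.
\]
This is (ii). Conversely, (ii) and \eqref{eq:Mw} with $a=0$ give (i) along a subsequence of every sequence, and hence give (i).

The map $(x,u)\mapsto(\xi_n(u)x,u)$ carries the measure on the left in (iii) to that in (ii). These maps and their inverses converge locally uniformly, so (ii) and (iii) are equivalent.

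Since $G_v$ is affine in $v$, along a $w$-sequence we have
\[
G_{\bar v(s_n+a)}\to e^a\int_a^\infty e^{-u}G_{w(u)}\,du\qquad(a\in\R).
\]
Thus (iv) implies (iii). The converse follows by taking $a=0$ and passing to subsequences.

Finally, let $S$ be standard exponential, let $\bZ$ have law $G_{\hat v(s)}$ given $S=s$, and put $(\bX,Y)=(\gamma(S)\bZ,e^S)$. For $s\ge0$ the difference in (iv) is then zero.
\end{proof}

Conclusion: The normings that can accompany $H$ in \eqref{C} are exactly those that satisfy \eqref{eq:rep} for an admissible path. For each of them, (iv) describes the corresponding pairs $(\bX,Y)$. The random normed vector is asymptotically governed by the finite-dimensional family $\{G_v:v\in\cV\}$, but the parameter may keep moving.

\subsection{When the conditional limit alone suffices}

All our counterexamples come from one construction. Let $v_1,v_2$ be affine vector fields with $G_{v_1},G_{v_2}\ge0$. For $n!\le e^s<(n+1)!$, $n\ge1$, put $v(s)=v_1$ if $n$ is odd and $v(s)=v_2$ if $n$ is even. Put $v(s)=0$ for $s<0$, and let $\gamma$ be the path with this velocity and $\gamma(0)=\id$. Let $S$ be standard exponential and let $\bZ$ have law $G_{v(s)}$ given $S=s$. We call $(\bX,Y)=(\gamma(S)\bZ,e^S)$ the \textit{switching pair} of $v_1,v_2$. By \eqref{eq:mix}, it satisfies \eqref{C} exactly:
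\begin{equation}\label{eq:exact}
P[\gamma(s)^{-1}\bX\in\cdot\mid S>s]=H\qquad(s\ge0).
\end{equation}

\begin{Lemma}\label{lem:switch}
Suppose the switching pair satisfies \eqref{J} with some norming, not necessarily in $\cA$. Then there is an invertible affine map $\sigma$ with
\[
e^{uv_2}H=\sigma e^{uv_1}H\qquad(u\ge0).
\]
In particular, $\sigma H=H$ and $G_{v_2}=\sigma G_{v_1}$.
\end{Lemma}

\begin{proof}
Let $g$ be the norming and put $s_n=\log n!$. By convergence of types, $g_{s_n}^{-1}\gamma(s_n)$ tends to an invertible $\sigma_1$ along some sequence of odd $n$, and to an invertible $\sigma_2$ along some sequence of even $n$. Fix $u\ge0$. For large $n$, \eqref{eq:exact} shows that the law of $\gamma(s_n)^{-1}\bX$ given $S>s_n+u$ is $e^{uv_1}H$ or $e^{uv_2}H$, according to the parity of $n$. Hence
\[
\sigma_1e^{uv_1}H=e^u\mu(\cdot\times(e^u,\infty))=\sigma_2e^{uv_2}H.
\]
Take $\sigma=\sigma_2^{-1}\sigma_1$. The last assertions follow by evaluating and differentiating at $u=0$.
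\end{proof}

\begin{Proposition}\label{prop:dich}
\begin{enumerate}
\item[(a)] If $\cV=\{0\}$, then \eqref{C} with limit $H$ implies \eqref{J} with the same norming and $\mu=H\times\nu_1$.
\item[(b)] If $\cV\ne\{0\}$, there is a pair that satisfies \eqref{C} with limit $H$ and does not satisfy \eqref{J} under any affine norming.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Take $\gamma$ from Proposition~\ref{prop:rep}. The only possible $w$ is $0$, so Proposition~\ref{prop:limits}(ii) gives \eqref{J} with norming $\gamma(\log t)$ and limit $H\times\nu_1$. This limit is invariant under $K$. By \eqref{eq:rep} we may therefore replace $\gamma(s)$ by $g_s$.

(b) Take the switching pair of $v_1=0$ and a nonzero $v_2\in\cV$. Under \eqref{J}, Lemma~\ref{lem:switch} would give $G_{v_2}=\sigma H=H$, contrary to Lemma~\ref{lem:G}(c).
\end{proof}

\begin{Remark}\label{rem:d1}
Let $d=1$ and $\cA=\cT$. By Lemma~\ref{lem:G}(b), $\cV\ne\{0\}$ if and only if $H$ is the law of
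\begin{equation}\label{eq:forms}
Z+cE\quad(c\ne0)\qquad\text{or}\qquad x_0+Ze^{\rho E}\quad(\rho\ne0)
\end{equation}
for some random variable $Z$. Every unimodal law has the second form with $\rho=-1$. On the other hand, the laws \eqref{eq:forms} are absolutely continuous apart from at most one atom. So \eqref{C} implies \eqref{J} whenever $H$ has two atoms or a singular continuous part.
\end{Remark}

\begin{Remark}\label{rem:light}
Again let $d=1$ and $\cA=\cT$. Suppose $\int e^{\theta x}H(dx)<\infty$ for all real $\theta$, and $\alpha$ is eventually nondecreasing. Then \eqref{C} implies \eqref{J} with a product limit. Indeed, the slope of $\xi_w(u)$ is nondecreasing in $u$, so the field $w(u)$ has slope $\rho\ge0$ for almost every $u$. The moment condition rules out the first form in \eqref{eq:forms}, and the second when $\rho>0$. Hence $w=0$.
\end{Remark}

\section{Random norming}\label{sec:random}

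We now add \eqref{R} to \eqref{C}, in two stages. First the same norming is used in both, and then the two normings are allowed to differ.

\subsection{The two normings coincide}

For an affine field $v$ with $G_v\geq0$, let $\mu_v$ be the image of $G_v\times\nu_1$ under $(z,y)\mapsto(y^vz,y)$. On the logarithmic scale this is $M_w$ with $w\equiv v$.

\begin{Proposition}\label{prop:general}
\begin{enumerate}
\item[(a)] Suppose every $G_v$, $v\in\cV$, is invariant under $K$. If \eqref{C} with limit $H$ and \eqref{R} hold with the same norming, then \eqref{J} holds with that norming. The limit is $\mu_{v_0}$, where $v_0\in\cV$ and $G_{v_0}$ is the average of $G$ over $K$.
\item[(b)] Otherwise, there is a pair that satisfies \eqref{C} with limit $H$ and \eqref{R} with the same norming, and does not satisfy \eqref{J} under any affine norming.
\end{enumerate}
\end{Proposition}

\begin{proof}
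(a) Take $\gamma$ from Proposition~\ref{prop:rep}, and write $g_s^{-1}\gamma(s)=k(s)\epsilon(s)$ with $k(s)\in K$ and $\epsilon(s)\to\id$. Let $\varphi$ be continuous, compactly supported and $K$-invariant. Then
\[
\sup_x|\varphi(g_s^{-1}x)-\varphi(\gamma(s)^{-1}x)|=\sup_z|\varphi(\epsilon(s)z)-\varphi(z)|\to0.
\]
So \eqref{R} and Proposition~\ref{prop:limits}(iv) give $\la\varphi,G_{\bar v(s)}\ra\to\la\varphi,G\ra$. The laws $G_{\bar v(s)}$ are $K$-invariant, so they converge to the average of $G$ over $K$. By Lemma~\ref{lem:G}(c), $\bar v(s)$ converges to some $v_0\in\cV$.

Since $\hat v=\bar v-\bar v'$ almost everywhere, $\int_a^b\hat v(s+u)\,du\to(b-a)v_0$ for all $a<b$. Hence
\begin{equation}\label{eq:const}
w\equiv v_0\quad\text{for every $w$-sequence}.
\end{equation}
Proposition~\ref{prop:limits}(ii) now gives \eqref{J} with norming $\gamma(\log t)$ and limit $\mu_{v_0}$. For $k\in K$, the identity $kG_{v_0}=G_{v_0}$ implies $kv_0k^{-1}=v_0$ by Lemma~\ref{lem:G}(c). Thus $\mu_{v_0}$ is $K$-invariant, and $\gamma(s)$ may be replaced by $g_s$.

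(b) Choose $v_1\in\cV$ with $G_{v_1}$ not $K$-invariant, and put $v_2=\int_Kkv_1k^{-1}\,dk\in\cV$, where $dk$ is normalized Haar measure. Both $G_{v_1}$ and $G_{v_2}$ have average $G_{v_2}$ over $K$. Take the switching pair of $v_1,v_2$. Let $\kappa:[0,1)\to K$ be a Borel map carrying Lebesgue measure to $dk$, and put
\[
g(t)=\gamma(\log t)\,\kappa(\{t\})^{-1},
\]
where $\{t\}$ is the fractional part. By \eqref{eq:exact}, \eqref{C} holds with $g$. Given $Y\in[j,j+1)$, with $j\geq1$ an integer, $\{Y\}$ has density $1+O(1/j)$, and $\bZ$ is independent of $Y$ with law $G_{v_1}$ or $G_{v_2}$. So the conditional law of $g(Y)^{-1}\bX=\kappa(\{Y\})\bZ$ is within $O(1/j)$ of $G_{v_2}$ in total variation. This gives \eqref{R}.

Let $K^*$ be the compact group of all affine symmetries of $H$. On finite signed measures define, using Fourier transforms,
\[
\|m\|_*^2=\int_{K^*}\int_{\R^d}|\widehat{\sigma m}(\tau)|^2e^{-|\tau|^2}\,d\tau\,d\sigma.
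\]
This norm comes from an inner product and is $K^*$-invariant. The map $k\mapsto kG_{v_1}$ is continuous and nonconstant and has constant norm. Its average therefore satisfies $\|G_{v_2}\|_*<\|G_{v_1}\|_*$. So $G_{v_2}\ne\sigma G_{v_1}$ for all $\sigma\in K^*$, and Lemma~\ref{lem:switch} rules out \eqref{J}.
\end{proof}

For triangular normings $K$ is trivial, so case (a) always applies.

\begin{Proposition}\label{prop:same}
For a triangular norming $g$ the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{J} holds;
\item[(ii)] \eqref{C} and \eqref{R} hold;
\item[(iii)] \eqref{C} holds and $g$ is regularly varying.
\end{enumerate}
In that case, if $v$ is the exponent of $g$, then $G=H+\Div(vH)$ and $\mu=\mu_v$. The measure $\mu$ is a product if and only if $v=0$.
\end{Proposition}

\begin{proof}
Each condition implies \eqref{C}. Take $\cA=\cT$ and $\gamma$ from Proposition~\ref{prop:rep}. Since $\gamma(s)^{-1}g_s\to\id$, we may assume $g_s=\gamma(s)$.

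By \eqref{eq:const} and \eqref{eq:xi}, (ii) implies (iii). Under (i), \eqref{eq:Mw} gives $\xi_w(u)H=e^u\mu(\cdot\times(e^u,\infty))$ for every $w$-sequence. As $K$ is trivial, all the paths $\xi_w$ coincide. So $g_s^{-1}g_{s+u}$ converges locally uniformly. The limit is a continuous homomorphism from $\R$ to $\cT$, hence of the form $e^{uv}$, which is (iii).

Under (iii), $\xi_w(u)=e^{uv}$, so $w\equiv v$ for every $w$-sequence. Parts (ii) and (iii) of Proposition~\ref{prop:limits} then give \eqref{J} with $\mu=\mu_v$ and \eqref{R} with $G=G_v$. By \eqref{eq:Mw}, $\mu_v$ is a product exactly when $e^{uv}H=H$ for all $u$, that is, when $v=0$.
\end{proof}

\subsection{The two normings differ}

With a second norming, the parameter $v$ could conceivably move along a curve on which the laws $G_v$ all have the same type. The next lemma excludes this. It is not a consequence of linear independence, since finitely many affine images of a law may well be dependent, as refinement equations show; see \cite{LPR}. For example, the uniform law is the average of its two halves.

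\begin{Lemma}\label{lem:rigid}
Let $G$ be a full law on $\R^d$ and let $L\subset\cT$ be nonempty and connected. If the laws $hG$, $h\in L$, span a finite-dimensional space $\cL$, then $L$ is a single point.
\end{Lemma}

\begin{proof}
In Steps 1--3 we take $d=1$ and suppose that $L$ has more than one point. Then no point of $L$ is isolated. Identify $\cT$ with the half-plane $\{(a,b):a>0\}$, and put $\Sigma=\{h\in\cT:hG\in\cL\}$.

\textit{Step 1: $\Sigma$ contains an analytic arc.} Let $\Phi$ be the linear span of the functions $x\mapsto e^{-(x-z)^2}$, $z\in\R$. It separates finite signed measures. Since $\cL$ is finite-dimensional, a measure belongs to $\cL$ if and only if it annihilates every $\varphi\in\Phi$ that is annihilated by $\cL$. So $\Sigma$ is the common zero set of a family $\mathcal F$ of functions
\[
(a,b)\mapsto\int\varphi(ax+b)\,G(dx),\qquad\varphi\in\Phi.
\]
These are real analytic. Indeed, the integrand is holomorphic in $(a,b)$ on the set $\operatorname{Re}a^2>0$ in $\mathbb C^2$, and is bounded in $x$ locally uniformly there.

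If all members of $\mathcal F$ vanish identically, then $\Sigma=\cT$ and any arc will do. Otherwise take a nonzero $F\in\mathcal F$. Let $r\geq1$ be its least order of vanishing at a point of $L$, attained at $p$. Some partial derivative of $F$ of order $r-1$ vanishes on $L$ and has nonzero gradient at $p$. By the implicit function theorem, near $p$ the set $L$ lies on an analytic arc $h(\theta)$, $|\theta|<1$, with $h(0)=p$ and $h'(\theta)\ne0$. Every member of $\mathcal F$ vanishes at parameter values accumulating at $0$, and hence on the whole arc. So the arc lies in $\Sigma$. Write $w_\theta\ne0$ for its velocity.

\textit{Step 2: the fields $w_\theta$ are not all proportional.} Otherwise $h(\theta)=h(0)e^{\tau(\theta)w_0}$ with $\tau(0)=0$ and $\tau'(0)=1$. By analyticity, $h(0)e^{\tau w_0}\in\Sigma$ for all real $\tau$. The probability laws in $\cL$ form a bounded subset of a finite-dimensional space of measures, so they are tight. But in one of the two time directions, $|e^{\tau w_0}x|\to\infty$ for every $x$ with $w_0(x)\ne0$. So $G$ is concentrated on the zeros of $w_0$, of which there is at most one. This contradicts fullness.

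\textit{Step 3: two differential equations.} All derivatives of $\theta\mapsto h(\theta)G$, taken in the sense of distributions, lie in $\cL$. By \eqref{eq:chain}, the $j$th derivative is $h(\theta)P_j(\theta)G$, where
\[
P_0=1,\qquad P_{j+1}=D_{w_\theta}P_j+\partial_\theta P_j.
\]
Here $D_w=-w(x)\partial_x-\rho$ when $w(x)=\rho x+c$. By induction, $P_j=\sum_{i\le j}p_{ij}\partial_x^i$, where $p_{ij}$ is a polynomial in $x$ of degree at most $i$ and $p_{jj}=(-w_\theta)^j$. For each fixed $\theta$, the distributions $P_j(\theta)G$, $0\le j\le\dim\cL$, are linearly dependent. Hence $G$ satisfies an equation
\begin{equation}\label{eq:ode}
w_\theta(x)^nG^{(n)}+\sum_{i<n}q_i(x)G^{(i)}=0,\qquad\deg q_i\le i,
\end{equation}
where $n\ge1$ and the polynomials $q_i$ depend on $\theta$. On any interval where $w_\theta$ does not vanish, a distribution solving \eqref{eq:ode} is a classical solution \cite[Section 3.1]{Ho}, and so is analytic.

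By Step 2, there are $\theta_1,\theta_2$ with $w_{\theta_1}$ and $w_{\theta_2}$ linearly independent. At least one of them, say the first, has nonzero slope. After shifting the origin, which preserves the form of \eqref{eq:ode}, we have $w_{\theta_1}(x)=\rho x$ with $\rho\neq0$, and $w_{\theta_2}(0)\ne0$.

The equation for $\theta_2$ shows that near $0$ the law $G$ has a density $f$ that extends holomorphically to a disc around $0$. The equation for $\theta_1$ has no singular point in $\mathbb C\setminus\{0\}$. It therefore continues $f$ to each of the slit planes $\mathbb C\setminus(-\infty,0]$ and $\mathbb C\setminus[0,\infty)$. The two continuations agree with $f$ in the disc, and so agree with each other on both open half-planes. Thus $f$ is entire. It is the density of $G$ on all of $\R$, because $G$ is analytic on each open half-line.

Put $\Psi_i(z)=z^if^{(i)}(z)$ and $\Psi=(\Psi_0,\dots,\Psi_{n-1})$, where $n$ is the order of the equation for $\theta_1$. Then
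\[
z\Psi_i'=i\Psi_i+\Psi_{i+1},\qquad\Psi_n=-\rho^{-n}\sum_{i<n}\frac{q_i(z)}{z^i}\Psi_i.
\]
As $\deg q_i\le i$, there is a constant $C$ with $|z\Psi'(z)|\le C|\Psi(z)|$ for $|z|\ge1$. Gronwall's inequality along rays gives $|f(z)|=O(|z|^C)$. By Liouville's theorem $f$ is a polynomial, which is impossible for a probability density on $\R$. This proves the lemma for $d=1$.

\textit{Step 4: induction on $d$.} Write a point of $\R^d$ as $(x,z)\in\R^{d-1}\times\R$. Each $h\in\cT$ has the form $h(x,z)=(h^\circ x,h^xz)$, where $h^\circ$ is triangular on $\R^{d-1}$ and $h^x$ is an increasing affine map of $\R$. Disintegrate $G(dx,dz)=G^\circ(dx)G^x(dz)$. The law $G^\circ$ is full, so by induction $h^\circ$ is the same for all $h\in L$. Multiplying $L$ on the left by a fixed element of $\cT$, we may assume $h^\circ=\id$.

Choose $h_1,\dots,h_N\in L$ so that the $h_iG$ form a basis of $\cL$. Then $hG=\sum_i\lambda_i(h)h_iG$ for $h\in L$, with continuous $\lambda_i$. For each $h\in L$, uniqueness of disintegration gives
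\begin{equation}\label{eq:fibre}
h^xG^x=\sum_i\lambda_i(h)\,h_i^xG^x
\end{equation}
for $G^\circ$-almost every $x$. Using a countable dense subset of $L$ and weak continuity in $h$, we find that for almost every $x$, \eqref{eq:fibre} holds for all $h\in L$.

Fix such an $x$. If $G^x$ is nondegenerate, the case $d=1$ shows that $h^x$ does not depend on $h\in L$. If $G^x$ is the point mass at $z$, then \eqref{eq:fibre} shows that $h^xz$ takes finitely many values, so it is constant on the connected set $L$. Hence any two elements of $L$ agree $G$-almost everywhere. As $G$ is full, they are equal.
\end{proof}

We can now prove the main result.

\begin{Proposition}\label{prop:main}
Suppose \eqref{R} holds with a triangular norming $g$ and a full limit $G$. Then \eqref{J} holds with $g$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $g$ is asymptotically continuous;
\item[(b)] \eqref{C} holds with some triangular norming $\tilde g$.
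\end{enumerate}
In that case $\tilde g(t)^{-1}g(t)$ converges in $\cT$, both normings are regularly varying, and \eqref{J} holds with $\tilde g$ as well.
\end{Proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:same}. Assume (a) and (b), and let $H$ be the limit in (b). Apply Proposition~\ref{prop:rep} to $\tilde g$, with $\cA=\cT$, to get an admissible path with $\gamma(s)^{-1}\tilde g_s\to\id$. We show that
\[
h(s):=\gamma(s)^{-1}g_s
\]
converges in $\cT$.

Let $s_n\to\infty$. Passing to a subsequence, we may assume that it is a $w$-sequence. By (a) and Section~\ref{app:ac}, we may also assume that $g_{s_n}^{-1}g_{s_n+u}\to\zeta(u)$ locally uniformly, where $\zeta:\R\to\cT$ is continuous. From \eqref{R} and \eqref{eq:Y},
\begin{equation}\label{eq:prod}
e^{s_n}P[(g_S^{-1}\bX,S-s_n)\in\cdot\,]\to G(dx)\,e^{-u}du.
\end{equation}
So the law of $g_{s_n}^{-1}\bX$ given $S>s_n$ tends to the full law $\int_0^\infty e^{-u}\zeta(u)G\,du$. The law of $\gamma(s_n)^{-1}\bX$ given $S>s_n$ tends to $H$. By convergence of types, $h(s_n)\to h_0\in\cT$ along a further subsequence. Then, locally uniformly,
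\[
h(s_n+u)\to\eta(u):=\xi_w(u)^{-1}h_0\,\zeta(u).
\]
Since $\gamma(S)^{-1}\bX=h(S)g_S^{-1}\bX$, \eqref{eq:prod} gives
\[
e^{s_n}P[(\gamma(S)^{-1}\bX,S-s_n)\in\cdot\,]\to(\eta(u)G)(dx)\,e^{-u}du.
\]
Comparison with Proposition~\ref{prop:limits}(iii) shows that $\eta(u)G=G_{w(u)}$ for almost every $u$. Letting $u\to0$ through such values, we obtain
\begin{equation}\label{eq:inV}
h_0G\in\{G_v:v\in\cV\}.
\end{equation}

The original sequence was arbitrary. So $h(s)$ stays in a compact subset of $\cT$ for large $s$, and its set $L$ of limit points is nonempty and compact. By \eqref{eq:inV} and Lemma~\ref{lem:G}(c), the laws $hG$, $h\in L$, span a finite-dimensional space.

Next,
\[
h(s')=[\gamma(s')^{-1}\gamma(s)]\,h(s)\,[g_s^{-1}g_{s'}],
\]
so $h(s')-h(s)\to0$ when $s\to\infty$ and $s'-s\to0$. It follows that $L$ is connected. Indeed, suppose $L$ is the union of two nonempty compact sets at distance $3\varepsilon>0$. For large $s$, the point $h(s)$ is within $\varepsilon$ of one of them, and it moves by less than $\varepsilon$ over time intervals of some fixed length. It then stays near the same set forever, a contradiction.

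By Lemma~\ref{lem:rigid}, $L$ is a single point $h_0$. Thus $\tilde g(t)^{-1}g(t)\to h_0$, and \eqref{C} holds with norming $g$ and limit $h_0^{-1}H$. Proposition~\ref{prop:same} gives \eqref{J} with $g$, and hence with $\tilde g$. The same proposition shows that both normings are regularly varying.
\end{proof}

\begin{Remark}
For componentwise normings, fullness in Propositions~\ref{prop:same} and~\ref{prop:main} can be relaxed to nondegeneracy of the marginals. Apply the case $d=1$ to each coordinate to get regular variation of the norming and, in Proposition~\ref{prop:main}, convergence of $\tilde g^{-1}g$. Given regular variation, \eqref{C} yields
\[
e^sP[g_s^{-1}\bX\in\cdot\,,\ S>s+a]\Rightarrow e^{-a}e^{av}H\qquad(a\in\R),
\]
which is \eqref{J}. These limits decrease in $a$, so $G_v\ge0$ and the joint limit is $\mu_v$. Continuous mapping then gives \eqref{R}.
\end{Remark}

\section{Examples}\label{sec:examples}

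\subsection{A normal limit without joint convergence}

Let $d=1$ and let $H$ be standard normal, with density $n(x)$. For $v(x)=\rho x+c$, the distribution $G_v$ has density $(1+\rho-cx-\rho x^2)n(x)$. So $\cV$ is the filled ellipse
\[
(2\rho+1)^2+c^2\le1.
\]
Take the switching pair of $v_1=0$ and $v_2(x)=-x$. Then $X=\alpha(Y)Z$, where $\alpha$ is continuous and is alternately constant and proportional to $1/t$. Given $Y$, the variable $Z$ has density $n(x)$ on blocks of the first kind and $x^2n(x)$ on blocks of the second kind.

For every $t\geq1$, the law of $X/\alpha(t)$ given $Y>t$ is exactly standard normal. Yet $\alpha$ is not regularly varying, and \eqref{J} fails under every norming. So relations (5) and (6) of \cite{HR} are not equivalent. By Remark~\ref{rem:light}, no such example with a normal limit has nondecreasing $\alpha$.

\subsection{Why asymptotic continuity cannot be dropped}\label{subsec:jump}

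Fix $0<a<1$. Let $H$ be the law of $W=\sum_{j\ge0}a^jE_j$, where the $E_j$ are independent standard exponential variables. Then $W$ has the same law as $aW+E$. By Lemma~\ref{lem:G}(b), the constant field $v_2\equiv1$ lies in $\cV$, and $G_{v_2}$ is the law of $aW$. So $G_{v_2}$ and $G_0=H$ are distinct laws of the same type.

The switching pair of $v_1=0$ and $v_2$ can be written as
\[
X=\beta(Y)+\alpha(Y)W,\qquad W\text{ independent of }Y,
\]
where $\beta(e^s)=\int_0^sv(r)\,dr$ and $\alpha$ alternates between $1$ and $a$. Thus \eqref{R} holds exactly with the norming $(\alpha,\beta)$, and so does the assumption of \cite{HT,RZ} on the law of $X$ given $Y=t$. Also \eqref{C} holds exactly with the norming $(1,\beta)$. By Lemma~\ref{lem:switch}, \eqref{J} fails under every norming.

\subsection{Why rotations cannot be allowed}\label{subsec:rot}

Let $H$ be standard normal on $\R^2$. For a linear field $v(x)=Ax$, the distribution $G_v$ has density $1+\operatorname{tr}A-x^{\top}Ax$ with respect to $H$. Take
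\[
v_1=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\qquad
v_2=\begin{pmatrix}-1&-1\\1&0\end{pmatrix}.
\]
Then $G_{v_1}=G_{v_2}=x_1^2H(dx)$, a full law. In the switching pair, $\bZ$ is therefore independent of $Y$. Both \eqref{C} and \eqref{R} hold exactly, with the same asymptotically continuous norming $\gamma(\log t)$.

The eigenvalues of $v_2$ have real part $-1/2$. So as $u\to\infty$, $e^{uv_2}H$ tends to a point mass, while $e^{uv_1}H$ tends to a nondegenerate normal law on a line. By Lemma~\ref{lem:switch}, \eqref{J} fails under every affine norming.

Now let $\cA$ be any closed connected group of affine maps of $\R^d$ that strictly contains $\cT$. Its Lie algebra is stable under brackets with diagonal matrices, so it contains a matrix unit $e_{ij}$ with $i<j$. It then contains $e_{i,i+1}$, because $[e_{ij},e_{j,i+1}]=e_{i,i+1}$ when $j>i+1$. The example can therefore be placed in coordinates $i$ and $i+1$, with $H$ standard normal on $\R^d$. The two limits above now have supports of dimensions $d-2$ and $d-1$, and \eqref{J} again fails.

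Conclusion: The group $\cT$ is maximal among closed connected groups for which Propositions~\ref{prop:same} and~\ref{prop:main} hold.

\section{Discussion and concluding remarks}\label{sec:discuss}

A conditional limit law is a weaker assumption than the conditional extreme value model, but the gap has an explicit description. The norming moves with a velocity that approaches a compact convex set, and the local law of the residual is an affine function of that velocity. For triangular normings, the model of \cite{HR} is the case in which the averaged velocity settles down.

For modeling, Proposition~\ref{prop:main} combines two forms of threshold stability. One is stability in type of $\bX$ given $Y>t$. The other is stability of the residuals from a regression on $Y$ whose location and scale functions are asymptotically continuous. Together they force those functions to be of extended regular variation. Section~\ref{subsec:jump} shows that this can fail if the scale function is allowed to jump.

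Two matters are left open. For groups not contained in $\cT$, Proposition~\ref{prop:general} is complete when a single norming is used, but we have no criterion on $H$ for the case of two different normings. We have also not treated limits with mass at infinity, whose possible uses are discussed in \cite{DJ}.

\appendix
\section*{Appendices}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Convergence of types}\label{app:types}

Let $Q_n\Rightarrow Q$ with $Q$ full, and let $h_n(x)=A_nx+b_n$. If the laws $h_nQ_n$ are tight, then $(A_n,b_n)$ is bounded. Otherwise $h_n/|(A_n,b_n)|$ would converge along a subsequence to a nonzero affine map that vanishes $Q$-almost everywhere, contradicting fullness. If in addition $h_nQ_n\Rightarrow Q'$ with $Q'$ full, then every limit point $h$ satisfies $hQ=Q'$ and is therefore invertible. In particular, the affine symmetries of a full law form a compact group. See \cite{B}.

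\subsection{Convergence of measures}\label{app:conv}

For measures on $\R^d\times\R$, we write $m_n\to m$ if the restrictions to $\R^d\times(a,\infty)$ converge weakly for every $a\in\R$. All our limits have second marginal $e^{-u}du$. Since rectangles determine weak convergence, $m_n\to m$ is then equivalent to
\[
m_n(\cdot\times(a,\infty))\Rightarrow m(\cdot\times(a,\infty))\qquad\text{for every }a\in\R.
\]
Let $\zeta_n$ be measurable functions from $\R$ to the affine maps that converge locally uniformly to a continuous $\zeta$. If $m_n\to m$, the extended continuous mapping theorem shows that the image of $m_n$ under $(x,u)\mapsto(\zeta_n(u)x,u)$ converges to the image of $m$ under $(x,u)\mapsto(\zeta(u)x,u)$.

\subsection{Asymptotically continuous normings}\label{app:ac}

Let $g$ be triangular and asymptotically continuous. For each neighborhood $N$ of $\id$ in $\cT$ there are $\delta>0$ and $T$ such that $g_s^{-1}g_{s'}\in N$ whenever $s,s'\ge T$ and $|s-s'|\le\delta$.

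Let $s_n\to\infty$ and $\zeta_n(u)=g_{s_n}^{-1}g_{s_n+u}$. Taking $N$ compact, we see that for $|u|\le r$ and large $n$, the map $\zeta_n(u)$ is a product of at most $r/\delta+1$ elements of $N$. So it lies in a fixed compact subset of $\cT$. Taking $N$ small, we see that the $\zeta_n$ are asymptotically equicontinuous on $[-r,r]$. As in the Arzel\`a--Ascoli theorem, a subsequence that converges at all rational $u$ converges locally uniformly to a continuous function from $\R$ to $\cT$.

\end{document}
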